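\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\LimAvg}{\textsc{LimAvg}}
\newcommand{\markov}{\mathcal{M}}
\newcommand{\ppda}{\mathcal{P}}
\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\introPara}[1]{\smallskip\noindent\emph{#1.}}

\title{Lipschitz weighted pushdown automata\\ evaluated over recursive Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-deterministic weighted pushdown automata as random variables. The automata are assumed to be Lipschitz: one edit of the input changes the value by a bounded amount. The main example is the edit distance to an arbitrary context-free language.

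We show that the expected value and the distribution can be approximated, with error $\epsilon$ per letter, in randomised time polynomial in the input size and $1/\epsilon$. Words may be generated by any Markov chain, however slowly it mixes, or by a probabilistic pushdown automaton whose runs are exponentially long on average. Over a Markov chain, the value per letter converges almost surely, and the same time bound applies to the limit. The exact question is undecidable, approximation is impossible without the Lipschitz condition, and precision given in binary makes the problem coNP-hard.
\end{abstract}

\section{Introduction}

A weighted automaton assigns to a word the cost of its cheapest run. Such automata serve as quantitative specifications~\cite{CDH}. When the word is produced by a probabilistic system, its value is a random variable, and average-case verification asks for the mean and the distribution of this variable.

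\introPara{The finite-state case}
Michaliszyn and Otop~\cite{MO} studied these questions for non-deterministic finite automata over finite Markov chains. They showed that exact answers are uncomputable. They also showed that the limit average can be approximated in exponential time, and that approximating it is \textsc{PSpace}-hard. One of their motivations was specification repair, where the value of a word is its edit distance to a language of correct behaviours.

\introPara{The pushdown case}
Programs with procedures need a stack, and so do specifications that match calls with returns. Here the worst-case questions are out of reach. Universality of pushdown automata is undecidable~\cite{HU}, and so is the edit distance into a pushdown language, even from a regular one~\cite{CHIO}. Simulation does not settle the average case either. A system may need exponentially many steps to show its typical behaviour, and a stack can relate positions that are exponentially far apart.

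\introPara{Significance of the Lipschitz condition}
The hardness proof for the limit average in~\cite{MO} uses an automaton in which one unlucky factor changes the cost of the entire word. Repair costs do not behave like this, since changing one letter changes them by a constant. We show that this property alone makes average-case verification tractable, even when both the system and the specification have a stack.

\paragraph*{Our contributions}
Let $f$ be a Lipschitz function computed by a non-deterministic weighted pushdown automaton, or more generally by a weighted multiple context-free grammar of fixed dimension.
\begin{itemize}
\item Let $w$ be generated by a probabilistic pushdown automaton with expected running time at most $T$. We approximate the mean and the distribution of $f(w)$, with error $\epsilon$ per letter, in randomised time polynomial in the input size, $1/\epsilon$ and $\log T$ (Theorem~\ref{th:finite}). For terminating Markov chains and subcritical stochastic grammars this is polynomial time with no further parameter.
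\item Over every finite Markov chain, $f(w[1,n])/n$ converges almost surely. We approximate the mean and the distribution of the limit in randomised polynomial time, with no dependence on the mixing time (Theorem~\ref{th:limit}). The same holds for a recursive program that is restarted forever.
\item The exact problem is undecidable (Theorem~\ref{th:exact}). The Lipschitz condition cannot be dropped, and the dependence on $1/\epsilon$ cannot be made polylogarithmic unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem~\ref{th:hard}).
\end{itemize}
The algorithm replaces the random word by a word with a polynomial-size description, built from a few samples that are reused exponentially often. The core of the proof is that no Lipschitz grammar can profit much from this reuse.

The results do not improve the bounds of~\cite{MO} for finite automata that are not Lipschitz. The degrees of the polynomials are large, and we do not optimise them.

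\paragraph*{Applications}
\begin{itemize}
\item \emph{Average-case inclusion.} Given a subcritical stochastic context-free grammar and any context-free language, we can estimate in polynomial time how many edits per letter are needed to bring a random word into the language. The worst-case counterpart, inclusion of context-free languages, is undecidable.
\item \emph{Arbitrary weighted specifications.} Every weighted grammar becomes Lipschitz once the input may be edited at a fixed price (Lemma~\ref{l:closure}). Under this semantics the algorithms apply to all weighted grammars, with no promise.
\item \emph{Alignment constants.} The fraction of unpaired letters in an optimal non-crossing matching, a basic model of RNA folding, is an edit distance to a context-free language. We obtain its limit, and an algorithm for it, over all Markov sources.
\end{itemize}

\paragraph*{Related work}
\introPara{Repairing languages}
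The worst-case cost per letter for regular languages was studied by Benedikt, Puppis and Riveros~\cite{BPR}; see~\cite{FM} for a recent asymptotic distance between languages. Calvo-Zaragoza, de la Higuera and Oncina~\cite{CHO} approximate by sampling the expected edit distance between a given word and a probabilistic finite automaton.

\introPara{Random words}
Limits of the above kind are known for particular functions of independent letters. These include the longest common subsequence~\cite{CS,Alexander}, the edit distance of two words, whose limit Bilardi and Schimd proved computable~\cite{BS}, and non-crossing matchings~\cite{GK}. We know of no earlier algorithm, of any complexity, for the limit associated with an arbitrary context-free language. Lemma~\ref{l:mean} adapts to derivation trees the method behind Alexander's rate of convergence~\cite{Alexander}, which is to cut an optimal solution into pieces and take a union bound over the cuts.

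\introPara{Other techniques}
Lemma~\ref{l:closure} is the error-correcting grammar of Aho and Peterson~\cite{AP}, and Lemma~\ref{l:cut} is a tree decomposition in the style of~\cite{LSH}. The auxiliary Lemma~\ref{l:slp} tabulates costs between rounded positions, as is done for the edit distance of compressed words~\cite{GKLS}. Stratification by Strahler number comes from Newtonian program analysis~\cite{EKL}. Reusing samples level by level is inspired by Nisan's generator~\cite{Nisan}. His analysis concerns tests with little memory, so it does not apply to a stack.

\section{Preliminaries}

We write $\nil$ for the empty word and $w[i,j]$ for the factor of $w$ from position $i$ to position $j$. The distance $\dist(u,v)$ is the least number of insertions and deletions of letters that turn $u$ into $v$. A function $f\colon\Sigma^*\to\mathbb{Q}$ is \emph{$K$-Lipschitz} if $|f(u)-f(v)|\le K\cdot\dist(u,v)$ for all $u,v$.

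\Paragraph{Weighted grammars}
We use multiple context-free grammars~\cite{SMFK} in binary form. In a grammar of \emph{dimension} $d$, every nonterminal has an \emph{arity} between $1$ and $d$ and derives tuples of that many words. The start symbol $S$ has arity $1$. There are two kinds of rules.
\begin{itemize}
\item A \emph{leaf rule} rewrites $A$ to a tuple containing at most one letter in total.
\item A \emph{binary rule} $A\to\varphi(B,C)$ builds each component of a tuple for $A$ by concatenating components of tuples for $B$ and $C$. Each component of $B$ and of $C$ is used exactly once.
\end{itemize}
Rules have non-negative rational weights. The value $f_G(w)$ is the least total weight of a derivation of $w$ from $S$, and $\infty$ if there is none. We write $|G|\ge2$ for the bit size of $G$, including its alphabet. The dimension is fixed throughout. Constants in $O(\cdot)$ and degrees of polynomials may depend on it.

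Dimension $1$ gives weighted context-free grammars, and the reader may keep this case in mind. The usual translation~\cite{HU} turns a pushdown automaton with non-negative weights, summed along runs and minimised over runs, into such a grammar in polynomial time. If every transition reads a letter, negative weights can be removed by adding a constant to all weights.

\subsection{Probabilistic semantics}

A \emph{Markov chain} $\markov$ has finitely many states, an initial state, and edges labelled by letters and rational probabilities. It emits an infinite word. A \emph{BSCC} is a bottom strongly connected component of $\markov$.

A \emph{probabilistic pushdown automaton} (pPDA)~\cite{EKM}, equivalently a recursive Markov chain~\cite{EY}, assigns to each state $p$ and stack symbol $X$ a rational distribution on triples $(a,q,\alpha)$. A step emits $a\in\Sigma\cup\{\nil\}$, moves to $q$, and replaces the top symbol $X$ by the word $\alpha$, where $|\alpha|\le2$. A run starts in a fixed state with one fixed symbol on the stack, and halts when the stack is empty. A pPDA is \emph{$T$-bounded} if from every pair $(p,X)$ the expected number of steps before halting is at most $T$.

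Terminating Markov chains are pPDAs with one stack symbol and no pushing. Stochastic context-free grammars are pPDAs with one state. In both cases the expected times, if finite, are the unique solution of a rational linear system. By Cramer's rule we may then take $\log T$ polynomial in the input size.

We compare real random variables, or their laws, by the Wasserstein distance
\[
W(X,Y)=\int|\prob(X\le x)-\prob(Y\le x)|\,dx .
\]
It is the minimum of $\E|X-Y|$ over all couplings, and it is convex under mixtures. We use one concentration inequality.

\begin{fact}[\cite{McD}]\label{f:mcd}
Let $Y$ be a function of independent variables such that changing the $i$-th one changes $Y$ by at most $c_i$, where $\sum_ic_i^2\le v$. Then $\E e^{s(Y-\E Y)}\le e^{s^2v/8}$ for all real $s$. Consequently $\prob(|Y-\E Y|\ge x)\le2e^{-2x^2/v}$, and any $M$ such functions satisfy $\E\max_j|Y_j-\E Y_j|\le\sqrt{v\log(2M)/2}$.
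\end{fact}

\subsection{Computational questions}

For a finite random word $w$, the variable of interest is $f_G(w)$. For an infinite one it is
\[
\LimAvg_G(w)=\limsup_{n\to\infty}\frac{f_G(w[1,n])}{n}.
\]
Following~\cite{MO}, we ask two questions about such a variable $X$.

\medskip\noindent\fbox{\parbox{0.96\textwidth}{
\emph{The approximate expected value question}: given $\epsilon$, find a number within $\epsilon$ of $\E X$.

\emph{The approximate distribution question}: given $\epsilon$ and $\lambda$, find a number in the interval $[\prob(X\le\lambda-\epsilon)-\epsilon,\ \prob(X\le\lambda+\epsilon)+\epsilon]$.
}}\medskip

An explicit law within Wasserstein distance $\epsilon^2$ of $X$ answers both questions for $\epsilon\le1$, by Markov's inequality. For finite words we measure values in units of $1+\E|w|$.

\begin{remark}
Our limit average is taken over the values of prefixes. In~\cite{MO} it is taken along a single infinite run. For finite automata with all states accepting, the former is at most the latter, and the two may differ.
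\end{remark}

\section{Basic properties}

A \emph{fragment} is a derivation tree in which at most one leaf, the \emph{hole}, is an unexpanded nonterminal. A bare hole is also a fragment. Suppose that the root is $A$ and the hole is $B$. The fragment then yields a tuple of words over $\Sigma$ and variables that stand for the components of $B$, with each variable occurring once.

The \emph{type} $\theta$ of the fragment consists of $A$, $B$, and this tuple with all letters erased. Its \emph{slots} are the possibly empty words over $\Sigma$ into which the variables divide the components. A fragment without a hole has type $A$, and its slots are its components. For example, a context-free derivation $A\Rightarrow^*uBv$ has the two slots $u$ and $v$.

There are $O(|G|^2)$ types, each with at most $2d$ slots. We consider only types that some fragment has. Let $f_\theta(\bar u)$ be the least weight of a fragment with type $\theta$ and slots $\bar u$. The length $|\bar u|$ of a tuple is the total length of its words.

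\begin{lemma}\label{l:closure}
From a grammar $G$ that derives some word, one can compute in polynomial time a grammar $G'$ of the same dimension such that:
\begin{enumerate}
\item $f_{G'}(w)=\min_x\bigl(f_G(x)+\dist(x,w)\bigr)$ for all $w$;
\item every nonterminal of $G'$ occurs in a derivation from $S$;
\item for every type $\theta$ of $G'$, the function $f_\theta$ is finite and $1$-Lipschitz in each slot;
\item the types of $G'$ and the values $f_\theta(\bar u)$ with $|\bar u|\le1$ are computable in polynomial time, and these values are at most $C_G=2^{\poly(|G|)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove useless nonterminals. Add a nonterminal $I$ of arity $1$, with rules $I\to\nil$ of weight $0$ and $I\to a$ of weight $1$ for each letter $a$. For each nonterminal $A$ and each of its components, add two binary rules of weight $0$ with head $A$ and children $A,I$. They attach the word derived from $I$ to the left, respectively the right, of that component. Finally, for each leaf rule of weight $c$ that contains a letter, add a copy of weight $c+1$ with the letter erased. This gives (2).

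A letter can be deleted from a fragment at cost $1$ by using the copy of its leaf rule. Now consider a position in a slot. It is followed by a letter, or by a variable, or it ends a component. To insert a letter there at cost $1$, apply an attaching rule just above the leaf that produces the following letter, the hole, or the root, respectively. Neither operation changes the type. This proves (3) and the inequality $\le$ in (1).

Conversely, take a derivation of $w$ in $G'$. Removing the subtrees rooted at $I$ and restoring the erased letters gives a derivation in $G$ of some word $x$. The weight drops by at least $\dist(x,w)$, which proves (1).

A fragment with at most one letter is a leaf rule, a bare hole, or a binary rule applied to two such fragments. So the values in (4) are least derivation weights in a system with polynomially many items $(\theta,\bar u)$, and Knuth's algorithm~\cite{Knuth} computes them. By (3), every type occurs with empty slots, so all types are found. Some optimal derivation of an item repeats no item along a branch, which gives the bound.
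\end{proof}

If $f_G$ is $1$-Lipschitz, then $f_{G'}=f_G$. If all weights of $G$ are $0$, then $f_{G'}$ is the distance to the language of $G$. For the Levenshtein distance, first add copies of the leaf rules that substitute a letter at cost $1$.

Dividing the weights by $K$ reduces the $K$-Lipschitz case to $K=1$. Hence in all upper-bound proofs \emph{we assume that $G$ itself satisfies (2)--(4), and write $f=f_G$}.

\Paragraph{Plans}
A \emph{piece} is a pair $(\theta,\bar u)$ of a type and words for its slots. A \emph{plan} is a tree built from binary rules and pieces, with matching nonterminals and at most one hole. A piece whose type has a hole is a unary node, and any other piece is a leaf. Expanding the pieces into fragments gives a fragment, whose type and slots we call those of the plan. The \emph{cost} of a plan is the weight of its binary rules plus the sum of $f_{\theta}(\bar u)$ over its pieces. Clearly
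\begin{equation}\label{e:plan}
\text{a plan with type $\theta$ and slots $\bar u$ costs at least $f_\theta(\bar u)$.}
\end{equation}

The \emph{shape} of a plan is the plan with the words in its pieces forgotten. The shape determines the order in which the slots of the pieces appear within the slots of the plan. So a plan with $n$ nodes and given slots is described by its shape and at most $2dn$ \emph{cut points} in those slots.

\begin{lemma}\label{l:cut}
Let $\bar u$ be a tuple for the type $\theta$, and let $\ell>0$. Give each letter position of $\bar u$ a mass in $[0,\ell]$, with total mass $m$. There is a plan with type $\theta$, slots $\bar u$ and cost $f_\theta(\bar u)$ that has at most $8m/\ell+6$ nodes and whose pieces each have mass at most $\ell$.
\end{lemma}
\begin{proof}
Take an optimal fragment. Call a node \emph{heavy} if its subtree has mass above $\ell$ or contains the hole. If the root is not heavy, one piece suffices. Otherwise the heavy nodes form a tree with $k\le m/\ell+1$ leaves.

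Each of these leaves, other than the hole, is a binary rule with two light children. Keep the rule and make each child a piece. Keep also the $k-1$ rules that have two heavy children.

The remaining heavy nodes have one light child each, and they form at most $2k-1$ vertical paths. Count each such node together with its light subtree, so that it has mass at most $\ell$. Divide each path greedily into segments of mass at most $\ell$, and make each segment a piece. Two consecutive segments have total mass above $\ell$, so there are at most $2m/\ell+2k-1$ segments.

The plan has at most $6k+2m/\ell\le 8m/\ell+6$ nodes. Its cost is at most the weight of the fragment, and equality follows from~\eqref{e:plan}.
\end{proof}

\subsection{Examples in which simulation fails}

Consider a chain that emits $a$ in one state and $b$ in the other, and switches states with probability $2^{-k}$. Let $f$ be the distance to the words with equally many letters $a$ and $b$. A prefix of length $\poly(k)$ almost always has value $1$ per letter. By the ergodic theorem, the limit is $0$.

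Next, let a pPDA push and emit uniform bits, stop pushing with probability $2^{-k}$ at each step, and then pop and emit its stack. The output is at distance $0$ from the palindromes. Yet a few short windows at independent random positions look like independent uniform bits. An algorithm must therefore preserve exponentially rare transitions as well as exponentially distant correlations.

\section{The exact value problems}

For $L\subseteq\Sigma^*$ and a fresh letter $\#$, put $L^\#=(L\#)^*\Sigma^*$. Let $w$ be a uniformly random infinite word over $\Sigma\cup\{\#\}$.

If $L=\Sigma^*$, then $L^\#$ contains every word. If some $u$ is not in $L$, then no word of $L^\#$ has the factor $\#u\#$. In that case put $k=|u|+2$ and split $w$ into blocks of length $k$. Every block equal to $\#u\#$ needs an edit of its own, so almost surely
\begin{equation}\label{e:gap}
\liminf_{n\to\infty}\frac{\dist(w[1,n],L^\#)}{n}\ \ge\ \frac{(|\Sigma|+1)^{-k}}{k}.
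\end{equation}

\begin{theorem}\label{th:exact}
For $1$-Lipschitz weighted context-free grammars and the uniform distribution, it is undecidable whether the expected value of $\LimAvg_G$ is $0$.
\end{theorem}
\begin{proof}
For context-free $L$, Lemma~\ref{l:closure} gives a grammar for $\dist(\cdot,L^\#)$. By~\eqref{e:gap}, its expected limit average is $0$ if and only if $L=\Sigma^*$. The latter is undecidable~\cite{HU}.
\end{proof}

\section{The approximation problems}

The same construction shows what an approximation algorithm has to assume.

\begin{theorem}\label{th:hard}
Under the uniform distribution the following hold.
\begin{enumerate}
\item For weighted context-free grammars that give every word a finite value, it is undecidable to distinguish ``$\LimAvg_G=0$ almost surely'' from ``$\LimAvg_G=1$ almost surely''.
\item With $\epsilon$ in binary, approximating the expected value of $\LimAvg_G$ is coNP-hard, already for the distance to the language of a non-deterministic finite automaton.
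\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take the union of a grammar for $L^\#$ with zero weights and a grammar that gives every word its length. If $L=\Sigma^*$, all values are $0$. Otherwise $w$ almost surely contains some $\#u\#$ with $u\notin L$, and from then on the value of a prefix is its length.

(2) Let $\phi$ be a formula in disjunctive normal form with $n$ variables. Let $L$ consist of the binary words that satisfy $\phi$ or have length other than $n$. Then $L^\#$ has an automaton of polynomial size. The limit average is $0$ if $\phi$ is a tautology, and otherwise at least $3^{-(n+2)}/(n+2)$ by~\eqref{e:gap}.
\end{proof}

The two main results follow. The next two sections prove them.

\begin{theorem}\label{th:finite}
There is a randomised algorithm that takes a grammar $G$ with $K$-Lipschitz $f_G$, a $T$-bounded pPDA $\ppda$, the numbers $K$ and $T$ in binary, and $\epsilon\in(0,1)$. It runs in time polynomial in the input size and $1/\epsilon$. With probability at least $3/4$ it outputs a finitely supported law $\nu$ such that
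\[
W(\nu,f_G(w))\le\epsilon K(1+\E|w|),
\]
where $w$ is the word emitted by $\ppda$.
\end{theorem}

\begin{theorem}\label{th:limit}
Let $f_G$ be $K$-Lipschitz.
\begin{enumerate}
\item Let $w=u_1u_2\cdots$, where the $u_i$ are independent outputs of a $T$-bounded pPDA that emits only non-empty words. Then $f_G(w[1,n])/n$ converges almost surely to a constant.
\item Let $w$ be emitted by a Markov chain. Then $f_G(w[1,n])/n$ converges almost surely to a constant that depends only on the BSCC reached.
\end{enumerate}
With probability at least $3/4$, all these constants can be computed within $\epsilon K$ in time polynomial in $1/\epsilon$ and the input size, with $K$ and $T$ in binary. Hence both approximate questions for $\LimAvg_G$ can be solved in randomised time polynomial in the input size and $K/\epsilon$.
\end{theorem}

\section{Approximating values of finite words in polynomial time}

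\Paragraph{Key ideas}
Suppose that a word contains many independent copies of a random block. An optimal derivation can be cut into pieces that contain at most $R$ blocks each. There are few ways of doing so, and hence the optimum is close to the least \emph{expected} cost of a plan (Lemma~\ref{l:mean}). This number depends only on averages over $R$ blocks at a time, which a small sample reproduces. So we may draw all the blocks from that sample (Lemma~\ref{l:recycle}).

We bring the pPDA into a form with polynomially many levels (Lemma~\ref{l:balance}) and apply this replacement at each level (Lemma~\ref{l:acyclic}). The errors only add up. The resulting words are highly compressed, and we begin by showing how to evaluate them.

\subsection{Compressed words}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with exactly one rule for each nonterminal, of the form $X\to YZ$, $X\to a$ or $X\to\nil$.

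\begin{lemma}\label{l:slp}
Given an SLP for $w$ with $s$ nonterminals and $\delta\in(0,1)$, one can compute $f(w)$ within $\delta|w|$ in time $\poly(|G|,s,1/\delta)$.
\end{lemma}
\begin{proof}
Let $\eta=2^{1-q}\le1/(8d)$, with $q$ chosen below. A word is \emph{standard} if it has at most one letter, or if for some rule $X\to YZ$ it is a suffix of the word of $Y$ followed by a prefix of the word of $Z$, where both lengths have at most $q$ significant binary digits. There are $\poly(|G|,s,1/\eta)$ standard words, and we handle them through these descriptions.

Let $u$ be a factor of the word of some nonterminal. If $|u|\ge2$, descending in the SLP finds a rule at which $u$ splits into a suffix and a prefix. Rounding both lengths down gives a standard word $u^*$ with $\dist(u,u^*)\le\eta|u|$. If $|u|\le1$, put $u^*=u$.

We compute numbers $V_\theta(\bar u)$ for all types and all tuples of standard words, in order of increasing $m=|\bar u|$. For $m\le1$, put $V_\theta(\bar u)=f_\theta(\bar u)$. For $m\ge2$, call a plan with type $\theta$ and slots $\bar u$ \emph{admissible} if
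\begin{itemize}
\item it has at most $22$ nodes, and each of its pieces has length at most $3m/4$;
\item every cut point is at the end of its word or at a multiple of $\lceil\eta m\rceil$ from the start.
\end{itemize}
There are polynomially many admissible plans. Let $V_\theta(\bar u)$ be their minimum cost, where the cost of each piece $(\theta',\bar v)$ is replaced by $V_{\theta'}(\bar v^*)$.

Lemma~\ref{l:cut}, with unit masses and $\ell=m/2$, gives an optimal plan with at most $22$ nodes. Round its cut points down to the grid. Each moves by less than $\eta m$, so each piece now has length at most $m/2+2d\eta m\le3m/4$. The cost grows by at most $2\eta m$ per slot, and so by at most $88d\eta m$ in total. Thus the least true cost of an admissible plan lies between $f_\theta(\bar u)$ and $f_\theta(\bar u)+88d\eta m$.

Put $c=88d+1$. We claim that $|V_\theta(\bar u)-f_\theta(\bar u)|\le c\eta rm$ whenever $m\le(4/3)^r$ for an integer $r\ge0$. The lengths of the pieces of a plan sum to $m$. So passing to standard words changes the cost by at most $\eta m$, and by induction, using $V$ in place of $f$ changes it by at most $c\eta(r-1)m$. Adding $88d\eta m$ proves the claim.

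Since $|w|\le2^s$, we may take $r=O(s)$. Output $V_S(w^*)$, with $\eta$ a sufficiently small constant times $\delta/s$.
\end{proof}

\subsection{Replacing costs by their means}

A \emph{template} is a word of length at most $N$ over $\Sigma$ and $m$ distinct placeholders, called \emph{sites}. Each site occurs once, and the sites are partitioned into \emph{groups}. Independently for each group, its sites are filled with random non-empty words of total length at most $b$. Let $w$ be the resulting word.

Fix an integer $R$ with $1\le R\le m$, and put $k=\lceil m/R\rceil\le2m/R$. An \emph{$R$-plan} consists of a shape of type $S$ with at most $14k$ nodes and of cut points in the template, such that each piece contains at most $R$ sites. After the sites are filled it becomes a plan for $w$, so its cost is a random variable. The set of $R$-plans does not depend on the law of the fillings. Let $\mu$ be the least expected cost of an $R$-plan.

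\begin{lemma}\label{l:mean}
$\displaystyle\E|f(w)-\mu|=O\bigl(bm\sqrt{\Lambda/R}\bigr)$, where $\Lambda=\log\bigl(|G|(2+NR/m)\bigr)$.
\end{lemma}
\begin{proof}
Fix the fillings. Give mass $1$ to the first letter of each filled site and mass $0$ to all other letters. Lemma~\ref{l:cut} with $\ell=R$ gives a plan for $w$ of cost $f(w)$ with at most $14k$ nodes.

Move each cut point that lies strictly inside a filled site to the right end of that site. Every site then belongs to the slot that held its first letter, so we obtain an $R$-plan. There are at most $28dk$ slots, and each changes by at most $2b$ letters. Together with~\eqref{e:plan}, this gives
\[
f(w)\le\min_{\pi}\mathrm{cost}(\pi)\le f(w)+56dkb,
\]
where $\pi$ ranges over $R$-plans. Therefore
\[
|f(w)-\mu|\le56dkb+\max_\pi|\mathrm{cost}(\pi)-\E\,\mathrm{cost}(\pi)|.
\]

There are $|G|^{O(k)}$ shapes and at most $\binom{N+28dk}{28dk}$ choices of cut points for each. So the number of $R$-plans is $e^{O(k\Lambda)}$. Refilling one group changes the cost of a fixed $R$-plan by at most $2b$, and there are at most $m$ groups. By Fact~\ref{f:mcd}, the maximum above has expectation $O(b\sqrt{mk\Lambda})$. The claim follows from $k\le2m/R$.
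\end{proof}

\subsection{Reusing samples}

Consider a template with $n$ groups, which either all have one site or all have an ordered pair of sites. Let $D$ be a law on the corresponding tuples of non-empty words of total length at most $b$. Write $X_D$ for the value $f(w)$ when the groups are filled independently according to $D$.

\begin{lemma}\label{l:recycle}
Let $\delta\in(0,1)$, $R=\lceil\delta^{-2}\log(|G|(N+2))\rceil$ and $P=R^3$. Let $\widehat D$ be the empirical law of $P$ independent samples from $D$. Then
\[
\E_{\widehat D}\,W(X_D,X_{\widehat D})=O(\delta bn).
\]
\end{lemma}
Note that $P$ does not depend on $n$, except through $\log N$.
\begin{proof}
Let $\psi$ be a function of at most $R$ tuples, with values in an interval of length $L$. Let $\psi(D)$ be its mean when the arguments are drawn independently from $D$.

Drawing the arguments from $\widehat D$ means choosing indices in $\{1,\dots,P\}$. These are distinct except with probability at most $R^2/P$. Hence $|\E\psi(\widehat D)-\psi(D)|\le LR^2/P$. Changing one sample changes $\psi(\widehat D)$ by at most $LR/P$. So Fact~\ref{f:mcd} gives, for any $M$ such functions,
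\begin{equation}\label{e:sample}
\E\max_j|\psi_j(\widehat D)-\psi_j(D)|\le L\Bigl(\frac{R^2}{P}+R\sqrt{\frac{\log(2M)}{2P}}\Bigr)=O\Bigl(L\sqrt{\frac{\log(2M)}{R}}\Bigr).
\end{equation}
Let $m\le2n$ be the number of sites. We distinguish two cases.

\emph{Few sites: $m\le R$.} For each $x$, apply~\eqref{e:sample} to the indicator of $f(w)\le x$. The two distribution functions differ at $x$ by $O(\delta)$ in expectation. All values of $f(w)$ lie within $bn$ of the value of the template with its sites erased. Integrating over this interval proves the claim.

\emph{Many sites: $m>R$.} Let $\mu$ and $\widehat\mu$ be the least expected costs of $R$-plans under $D$ and $\widehat D$. Lemma~\ref{l:mean} applies to $D$ and to every outcome of $\widehat D$, so
\[
W(X_D,X_{\widehat D})\le O(\delta bm)+|\mu-\widehat\mu|.
\]
A piece of an $R$-plan is specified by a type and at most $2d$ intervals of the template. Thus there are $M=O(|G|^2(N+1)^{4d})$ possible pieces. The cost of each depends on at most $R$ groups and lies in an interval of length $2bR$.

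By~\eqref{e:sample}, the largest change in the mean cost of a piece has expectation $O(\delta bR)$. An $R$-plan has at most $28m/R$ pieces, so $\E|\mu-\widehat\mu|=O(\delta bm)$.
\end{proof}

\subsection{Acyclic sources}

An \emph{acyclic source} $H$ is a grammar of dimension at most $2$ with positive rule weights, in which no nonterminal occurs below itself in a derivation. It draws a derivation from its start symbol with probability proportional to the \emph{product} of the weights, and emits the derived word. We assume that useless nonterminals have been removed. If there are $t$ nonterminals, every derivation has fewer than $2^t$ nodes.

\begin{lemma}\label{l:acyclic}
Let $w$ be emitted by an acyclic source $H$. In randomised time $\poly(|G|,|H|,1/\epsilon)$ one can compute a finitely supported law $\nu$ with $\E_\nu\,W(\nu,f(w))\le\epsilon(1+\E|w|)$, where $\E_\nu$ is over the coins of the algorithm.
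\end{lemma}
\begin{proof}
\emph{Rounding.} Let $Z_A$ be the total weight of derivations from $A$. A derivation can be drawn top-down, using a binary rule $A\to\varphi(B,C)$ of weight $c$ with probability $cZ_BZ_C/Z_A$, and a leaf rule of weight $c$ with probability $c/Z_A$.

The numbers $Z_A$ are obtained by adding and multiplying positive numbers. In floating-point arithmetic their exponents have polynomially many bits, and relative errors grow by a factor of at most $2^{O(t)}|H|$. So for any $q$ we can compute the rule distributions within $2^{-q}$ in total variation, in time $\poly(|H|,q)$.

We shall round the distributions attached to nonterminals $O(t)$ times, never introducing a tuple that the nonterminal cannot derive. One such change of size $2^{-q}$ changes the law of $w$ by at most $2^{t-q}$ in total variation. It therefore changes $\E|w|$, and the law of $f(w)$ in the distance $W$, by at most $2^{2t+1-q}$. For a suitable $q=O(t+\log(1/\epsilon))$, all roundings together contribute at most $\epsilon/4$ to either quantity.

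\emph{The algorithm.} Put $N=2^t$, and take $P$ from Lemma~\ref{l:recycle} for a number $\delta$ chosen below. We process the nonterminals bottom-up. Each processed nonterminal gets a \emph{pool}, which is an explicit distribution on $O(tP)$ tuples. Their components are stored as nonterminals of one common SLP. To process $A$:
\begin{enumerate}
\item List the distribution of the tuple obtained by choosing a rule for $A$ and drawing the children independently from their pools. The list has polynomial size, and the lengths of all components are known in binary.
\item Divide the list into $O(t)$ \emph{classes}. Two tuples are in the same class if they have the same empty components and the same value of $\lceil\log_2|\bar u|\rceil$. The all-empty tuple forms a class of its own. Round the class probabilities and the conditional distributions to dyadic rationals.
\item In each class other than the all-empty one, replace the conditional distribution by the empirical law of $P$ independent samples. Keep the probability of the class.
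\end{enumerate}
Each retained tuple adds $O(1)$ rules to the SLP, and the probabilities in every pool have a fixed polynomial number of bits. At the end, evaluate every word in the pool of the start symbol by Lemma~\ref{l:slp}, with precision $\delta$. Output the resulting law.

\emph{The error.} At each moment there is a \emph{current source}, which expands unprocessed nonterminals by their rules and draws from the stored distributions for the others. Step~1 does not change its law.

Consider one replacement in step~3, for the nonterminal $A$ and a class whose lengths lie in $(b/2,b]$. Fix all earlier coins of the algorithm. In a derivation of the current source, the occurrences of $A$ are not nested. Reveal the whole derivation and the class of each occurrence of $A$, but hide the tuples of the $n$ occurrences that fall in our class.

What we see is a template. Its groups are those $n$ occurrences, and its sites are their non-empty components. The law of the template is the same before and after the replacement, and it does not depend on the new samples. Given the template, the groups are filled independently: from the old conditional distribution before the replacement, and from the empirical one after it. Moreover, $bn\le2|w'|$, where $w'$ is the word of the current source.

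By Lemma~\ref{l:recycle} and convexity of $W$, the replacement moves the law of $f(w')$ by $O(\delta\,\E|w'|)$ in expectation. An empirical mean is unbiased, so on average a replacement does not change $\E|w'|$. Thus at every stage the average of $\E|w'|$ over the coins of the algorithm is at most $\E|w|+1$.

There are $O(t^2)$ replacements, and the final evaluation adds at most $\delta\,\E|w'|$. By the triangle inequality, the expected total error is at most $\epsilon/4+O(\delta t^2)(1+\E|w|)$. It suffices to take $\delta$ a small constant times $\epsilon/t^2$.
\end{proof}

\subsection{Recursive sources}

It remains to turn a pPDA into an acyclic source. This is where sources need dimension $2$: a long stack excursion emits one word on the way up and a correlated word on the way down.

\begin{lemma}\label{l:balance}
Let $w$ be emitted by a $T$-bounded pPDA $\ppda$. Then $\E|w|^2\le4T^3$. In time $\poly(|\ppda|,\log T,\log(1/\epsilon))$ one can construct an acyclic source whose word $w'$ can be coupled with $w$ so that $\E\,\dist(w,w')\le\epsilon$.
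\end{lemma}
\begin{proof}
Let $\tau\ge|w|$ be the number of steps, and let $h_i$ be the stack height after $i$ steps. Given the run up to time $i$, the expected remaining time is at most $Th_i$. The sum $\sum_{i<\tau}h_i$ equals $\tau$ plus, for each step that raises the stack, the time until the previous height is restored. So its expectation is at most $T+T^2\le2T^2$. Since $\tau^2\le2\sum_{i<\tau}(\tau-i)$, we get $\E\tau^2\le4T^3$.

The usual triple construction gives a context-free grammar in binary form. A transition from $(p,X)$ to $(a,r,\alpha)$ gives the rules
\[
[pXr]\to a,\qquad [pXq]\to L_a[rYq],\qquad [pXq]\to L_a[rYZq]
\]
for $\alpha$ empty, $\alpha=Y$ and $\alpha=YZ$, respectively. Each has the probability of the transition as its weight. The rules $L_a\to a$ and $[rYZq]\to[rYs][sZq]$ have weight $1$. If $(p_0,X_0)$ is the initial pair, then halting runs of $\tau$ steps correspond bijectively to derivations with $\tau$ leaves from the symbols $[p_0X_0q]$. The product of the weights is the probability of the run.

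The \emph{Strahler number} of a leaf is $0$. For a node whose children have numbers $i$ and $j$, it is $\max(i,j)$ if $i\ne j$, and $i+1$ if $i=j$. A \emph{spine} is a maximal vertical path of nodes with the same number. Choose an integer $h$ with $2^h\ge6T^3/\epsilon$, and let $\mathcal E$ be the event that the derivation has Strahler number at most $h$ and all its spines have fewer than $2^h$ edges. This event contains $\{\tau\le2^h\}$.

For $0\le k,j\le h$ we introduce two kinds of nonterminals.
\begin{itemize}
\item $A_{k,j}$ has arity $1$. It describes derivations from $A$ with Strahler number $k$ whose top spine has fewer than $2^j$ edges.
\item $[A,B]_{k,j}$ has arity $2$. It describes a stretch of exactly $2^j$ edges of a spine with number $k$, leading from $A$ to $B$, and yields the words to its left and to its right.
\end{itemize}
In both cases all lower spines must have fewer than $2^h$ edges. The rules are as follows, where $i<k$:
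\begin{align*}
A_{0,0}&\to a &&\text{for each rule }A\to a,\\
A_{k,0}&\to B_{k-1,h}\,C_{k-1,h} &&\text{for each rule }A\to BC\text{ and }k\ge1,\\
[A,B]_{k,0}&\to(\nil,\,C_{i,h}) &&\text{for each rule }A\to BC,\\
[A,B]_{k,0}&\to(C_{i,h},\,\nil) &&\text{for each rule }A\to CB,\\
[A,B]_{k,j+1}&\to[A,C]_{k,j}\circ[C,B]_{k,j},\\
A_{k,j+1}&\to A_{k,j}\ \mid\ [A,B]_{k,j}\circ B_{k,j}.
\end{align*}
Here $(x,y)\circ(x',y')=(xx',y'y)$ and $(x,y)\circ z=xzy$. The first four kinds inherit the weight of the original rule, and the others have weight $1$. A new start symbol rewrites with weight $1$ to each $[p_0X_0q]_{k,h}$. A rule with one child is made binary by adding a child that derives only $\nil$, with weight $1$.

This grammar is acyclic, since $(k,j)$ decreases lexicographically. By induction on $(k,j)$, each nonterminal generates every object it describes exactly once and with the correct weight. For the last line, note that a spine with fewer than $2^{j+1}$ edges either has fewer than $2^j$ edges, or consists of $2^j$ edges followed by fewer than $2^j$. So the source emits the output of $\ppda$ conditioned on $\mathcal E$.

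Put $w'=w$ on $\mathcal E$, and otherwise draw $w'$ independently from the source. We have $\prob(\mathcal E)\ge1-T/2^h\ge1/2$, so the source has expected length at most $2T$. Hence
\[
\E\,\dist(w,w')\le\E[\tau;\ \tau>2^h]+2T\,\prob(\tau>2^h)\le\frac{4T^3+2T^2}{2^h}\le\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Apply Lemma~\ref{l:balance} and then Lemma~\ref{l:acyclic}, both with precision $\epsilon'$. The coupling gives $W(f(w),f(w'))\le\epsilon'$ and $\E|w'|\le\E|w|+\epsilon'$. So the expected distance between the output and the law of $f(w)$ is at most $3\epsilon'(1+\E|w|)$. Take $\epsilon'=\epsilon/12$ and use Markov's inequality.
\end{proof}

\section{Infinite words}

For a general grammar the values of prefixes need not be subadditive, so even the existence of a limit requires proof. We show that a near-optimal derivation repeats one cheap part of bounded size. This also shows that an exponentially long prefix is enough, which is within reach of Lemma~\ref{l:acyclic}.

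\begin{lemma}\label{l:converge}
Let $u_1,u_2,\dots$ be independent, identically distributed non-empty words with $\E|u_1|^2\le V$, and let $F_n=f(u_1\cdots u_n)$. There is a number $\gamma$ such that $F_n/n\to\gamma$ almost surely. Moreover, $|\E F_n/n-\gamma|\le\epsilon$ for all $n\ge2^{\poly(|G|,\log V,\log(1/\epsilon))}$.
\end{lemma}
\begin{proof}
We call the $u_i$ \emph{blocks}, and assume first that $|u_i|\le b$. Let $\kappa$ be the number of nonterminals. Fix $R\ge1$ and put $J=2^{\kappa+1}R$.

A \emph{pump} $p$ consists of a type whose root and hole are the same nonterminal, and of a number of blocks for each slot. Let $|p|\ge1$ be the total number of blocks. Let $c(p)$ be the expected value of $f_\theta$, for the type $\theta$ of $p$, when the slots are filled with that many independent blocks. Put
\[
\gamma_R=\min_{1\le|p|\le J}\frac{c(p)}{|p|}.
\]
The type of a bare hole, with one block, shows that $0\le\gamma_R\le b$.

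\emph{Upper bound.} Let $p$ attain the minimum, at the nonterminal $A$. Form a plan from a piece with root $S$ and hole $A$, followed by $\lfloor n/|p|\rfloor$ copies of $p$ and a piece of type $A$. The first and last pieces have empty slots. They exist and cost at most $C_G$ each, by Lemma~\ref{l:closure}.

The shape orders all the slots, and we fill them with consecutive blocks. Each copy of $p$ then has expected cost $c(p)$. Fewer than $J$ blocks are left over, so
\[
\E F_n\le\gamma_Rn+bJ+2C_G.
\]

\emph{Lower bound.} Let $n\ge R$. Apply Lemma~\ref{l:mean} to the template made of $n$ sites, each forming its own group. It gives an $R$-plan whose expected cost $\mu$ is at most $\E F_n+\rho_Rn$, where
\[
\rho_R=O\Bigl(b\sqrt{\log(|G|(2+R))/R}\Bigr).
\]
The expected cost of a piece depends only on its type and on the number of sites in each slot. So we keep just these numbers and forget the positions.

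Label each node of the plan by the nonterminal at its root. Suppose that some node has a proper descendant with the same label. Choose such a node that has no other such node below it. Remove the part of the plan that lies below and including this node, but outside the subtree of the descendant.

No label repeats along a branch within the subtrees of the node's children, so the removed part has fewer than $2^{\kappa+1}$ nodes. It therefore contains $j\le J$ sites. It is itself a plan whose root and hole agree, so by~\eqref{e:plan} its expected cost is at least $\gamma_Rj$. For $j=0$ this holds because weights are non-negative.

Repeat the removal as long as possible. What remains has fewer than $2^\kappa$ nodes, and hence at most $J$ sites. Summing the costs of the removed parts gives $\mu\ge\gamma_R(n-J)$.

\emph{Convergence.} The two bounds give, for all $n\ge R$,
\[
\Bigl|\frac{\E F_n}{n}-\gamma_R\Bigr|\le\rho_R+\frac{bJ+2C_G}{n}.
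\]
Since $\rho_R\to0$ as $R\to\infty$, the sequence $\E F_n/n$ has a limit $\gamma$, and $|\gamma-\gamma_R|\le\rho_R$. Changing one block changes $F_n$ by at most $2b$. So Fact~\ref{f:mcd} and the Borel--Cantelli lemma give $F_n/n\to\gamma$ almost surely.

\emph{Unbounded blocks.} Truncate every block to its first $b$ letters. This changes $F_n$ by at most $\sum_{i\le n}\max(0,|u_i|-b)$, and each summand has mean at most $V/b$. Hence the limits $\gamma^{(b)}$ for truncated blocks converge to some $\gamma$, with $|\gamma-\gamma^{(b)}|\le V/b$. By the strong law of large numbers, $F_n/n\to\gamma$ almost surely. Furthermore,
\[
\Bigl|\frac{\E F_n}{n}-\gamma\Bigr|\le\frac{2V}{b}+2\rho_R+\frac{bJ+2C_G}{n}\qquad\text{for }n\ge R.
\]
Choose first $b$, then $R$, then $n$, so that each term is at most $\epsilon/3$. The required sizes are all $2^{\poly(|G|,\log V,\log(1/\epsilon))}$.
\end{proof}

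\begin{proof}[Proof of Theorem~\ref{th:limit}]
(1) By Lemma~\ref{l:balance}, Lemma~\ref{l:converge} applies with $V=4T^3$. Put $\ell=\E|u_1|\ge1$. Almost surely $|u_1\cdots u_n|/n\to\ell$ and $|u_{n+1}|/n\to0$. A prefix of $w$ that ends inside $u_{n+1}$ has value within $|u_{n+1}|$ of $F_n$. So the value per letter converges to $\gamma/\ell$. This number lies in $[0,1]$, because $0\le f(x)\le f(\nil)+|x|$ for all $x$.

To compute it, choose a polynomially large $g$ such that $n=2^g$ is beyond the bound in Lemma~\ref{l:converge}. Take the acyclic source of Lemma~\ref{l:balance}, with start symbol $X_0$, and add the rules $X_{i+1}\to X_iX_i$ for $i<g$. The new source, started from $X_g$, emits $n$ independent blocks. Its word can be coupled with $u_1\cdots u_n$ at expected distance at most $\epsilon n$.

Lemma~\ref{l:acyclic} and Markov's inequality now give $\E F_n$ within $O(\epsilon n\ell)$, and hence $\gamma$ within $O(\epsilon\ell)$, with probability at least $3/4$. The function $x\mapsto|x|$ is also computed by a $1$-Lipschitz grammar, so in the same way we obtain $\ell$ within $O(\epsilon\ell)$. For small $\epsilon$, the quotient of the two estimates is within $O(\epsilon)$ of $\gamma/\ell$. Rescale $\epsilon$, and take medians of independent runs to make the failure probability as small as needed.

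(2) Fix a state $s_C$ in each BSCC $C$. Almost every path enters some $C$ and then visits $s_C$ infinitely often. After the first visit, the words emitted between consecutive visits are non-empty, independent and identically distributed. Their law is that of a terminating Markov chain, namely $C$ started at $s_C$ and stopped on its return. This chain is $T$-bounded with $\log T=\poly(|\markov|)$.

The prefix emitted before the first visit changes all later values by at most its length, so it does not affect the limit. Part (1) therefore gives the limit $\gamma_C$ and an $\epsilon$-approximation $\widetilde\gamma_C$. With medians, all these approximations are correct simultaneously with probability at least $3/4$.

The probabilities $p_C$ of entering the BSCCs are computed exactly from a linear system. The number $\sum_Cp_C\widetilde\gamma_C$ answers the approximate expected value question. The sum of the $p_C$ with $\widetilde\gamma_C\le\lambda$ answers the approximate distribution question.
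\end{proof}

\end{document}
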